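\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\PP}{\mathbf{P}}

\title{The outer automorphisms of the non-commutative ring of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Usnich embedded the plane Cremona group in the group of outer automorphisms of a non-commutative local ring. We show that every smooth projective variety $X$ of dimension at least two has such a ring $A_X$, which is a dg-algebra if $\dim X\ge3$. We prove that the embedding $\Bir(X)\to\Out(A_X)$ is an isomorphism for all surfaces with $H^1(O_X)=0$, and in higher dimensions whenever $H^{>0}(O_X)=0$. This covers the Cremona groups of all ranks $n\ge2$. The isomorphism fails for the product of an elliptic curve and a line, but for a slightly larger ring it holds for all surfaces.
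\end{abstract}
\maketitle

\section{Introduction}

The group $\Bir(X)$ of birational transformations of a variety $X$ is the group of automorphisms of its function field $K$ over the ground field. For $X=\PP^n$ it is the Cremona group $Cr_n$. Usnich \cite{Us} proved that $Cr_2$ embeds in the group of outer automorphisms of the ring $A$ obtained from $\mathbf{C}\langle x,y\rangle$ by repeatedly inverting all elements outside the commutator ideal. He also defined a triangulated category $\tC(X)$, showed that it is a birational invariant, and recovered $A$ as the endomorphism ring of a generator of $\tC(\PP^2)$.

We extend the embedding to all smooth projective varieties of dimension $n\ge2$, and show that for large classes of them it is onto. The ground field $k$ is algebraically closed, of characteristic zero if $n\ge3$.

First we prove that $\tC(X)$ is always generated by one object. Its endomorphism dg-algebra $A_X$ has no cohomology in positive degrees, and $H^0(A_X)$ is a local ring with residue field $K$. Hence $\tC(X)$ is a complete birational invariant and $\Bir(X)$ embeds in $\Out(A_X)$ (Theorems \ref{structure} and \ref{action}). For a surface $A_X$ is an ordinary ring, and for the complex plane it is Usnich's ring $A$.

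The main result is the equality
\[\Out(A_X)=\Bir(X).\]
We prove it for every surface with $H^1(O_X)=0$, of any Kodaira dimension (Theorem \ref{surfaces}), and for every variety of dimension $n\ge3$ with $H^{>0}(O_X)=0$ (Theorem \ref{higher}). In particular $\Out(A_{\PP^n})=Cr_n$ for all $n\ge2$.

Some hypothesis is necessary, since the equality is false for the product of an elliptic curve and a line (Theorem \ref{counter}). For surfaces this can be repaired: $A_X$ is a corner of a natural ring $A_X^+$, and $\Out(A_X^+)=\Bir(X)$ for \emph{every} smooth projective surface (Theorem \ref{surfaces}). We do not determine $\Out(A_X)$ itself outside the two classes above.

The polynomial prototype of the main result is the theorem of Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{ML} that $k\langle x,y\rangle$ and $k[x,y]$ have the same automorphisms. Our proof uses no generators of $\Bir(X)$. Quotients of categories of sheaves by all objects of small support were studied in \cite{MP,CP}. There the quotient by torsion objects gives just the commutative field $K$, whereas in $\tC(X)$ only acyclic torsion objects are killed. The vanishing of the negative cohomology of $A_{\PP^2}$, left open in \cite{Us}, also follows from the localization theory of hereditary rings \cite{NR,CL}. The filtrations of Section \ref{construction} are an instance of Bondarko's weight structures \cite{Bo}, which were related to non-commutative localization in \cite{BS}.

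\section{Construction of the algebra $A_X$}\label{construction}

\subsection{Notations}
Throughout, $X$ is a smooth connected projective variety of dimension $n\ge2$, with generic point $\eta$, function field $K$ and canonical sheaf $\omega$. We write:

\smallskip\noindent
$D$ -- the bounded derived category of coherent sheaves on $X$;\\
$\tD$ -- the subcategory of \emph{acyclic} complexes, those with $R\Gamma(F)=0$;\\
$D^1$ -- the subcategory of \emph{torsion} complexes, those with $F_\eta=0$;\\
$\tD^1=\tD\cap D^1$;\\
$C^+=D/\tD^1$ -- the Verdier quotient;\\
$\tC=\tD/\tD^1$ -- its full subcategory of acyclic objects;\\
$S=O_o[-1]$ -- the shifted structure sheaf of a fixed closed point $o$;\\
$F^\dagger=R\mathcal{H}om(F,\omega)$.

\smallskip
In \cite{Us} the category $\tD$ is defined by the condition $\RHom_X(F,O)=0$. By Serre duality, tensoring with $\omega$ identifies the two versions of $\tC$. Serre duality also shows that $\dagger$ is an anti-equivalence of $C^+$.

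The symbols $\Hom$ and $\End$ without a subscript refer to $C^+$, and the subscript $X$ refers to the derived category of $X$. As $O$ is left orthogonal to $\tD^1$, we have $\Hom(O,F)=H^0(X,F)$. The functor
\[\Phi(F)=\bigl(F_\eta,\ R\Gamma(F)[1]\bigr)\]
from $C^+$ to the derived category of $K\times k$ kills no non-zero object. So \emph{a morphism $f$ of $C^+$ is invertible as soon as $\Phi(f)$ is}. We use this constantly.

Fix a very ample sheaf $O(1)$ without higher cohomology, and a finite set $Z$ such that the evaluation $H^0(O(1))\to H^0(O_Z(1))$ is bijective. The sheaf
\[P=I_Z(1)\]
is acyclic. We have $\Phi(P)=(K,0)$ and $\Phi(S)=(0,k)$, both in degree $0$. Let $A=A_X$ be the endomorphism dg-algebra of $P$ in the dg quotient \cite{Dr} which enhances $\tC$.

\subsection{Strategy of the proof}
In this section we build every object of $C^+$ from shifts of $P$ and $S$, placed in the degrees prescribed by $\Phi$. This gives a section $\Bir(X)\to\Out(A)$ of the natural map $\Out(A)\to\Aut_k(K)$. It then remains to show that an automorphism which is trivial on $K$ is inner.

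For a surface we realize $A$ as the endomorphism ring of a quasi-coherent sheaf $G$. An automorphism trivial on $K$ gives a second action of $A$ on $G$, which agrees with the first at $\eta$. We extend this agreement across all curves, using the absence of zero divisors in a certain ring. For $n\ge3$ we use the Postnikov tower of $A$, where only one obstruction occurs.

\subsection{Torsion complexes}

\begin{lemma}\label{points}
A coherent torsion sheaf $Q$ with $H^{>0}(Q)=0$ is isomorphic in $C^+$ to a direct sum of copies of $O_o$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a finite subscheme containing $o$. By Bertini's theorem, a general complete intersection curve $\Gamma\supset\Sigma$ of large degree is integral. Let $g$ be its arithmetic genus, and put $L=O_\Gamma(p_1+\dots+p_g)$ for general points $p_i$. Then $h^0(L)=1$ and $h^1(L)=0$, so $L\to O_o$ is invertible in $C^+$. Composing its inverse with $L\to O_\Sigma$, we get a morphism $O_o\to O_\Sigma$ which sends the section $1$ to $1$.

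Hence every section of a sheaf $Q'$ of finite length is the image of $1$ under a morphism $O_o\to Q'$ of $C^+$. A basis of $H^0(Q')$ then gives an isomorphism $O_o^s\cong Q'$. For general $Q$, choose a quotient $Q'$ of finite length such that $H^0(Q)\to H^0(Q')$ is injective. The composition of $Q\to Q'\cong O_o^s$ with a suitable scalar matrix $O_o^s\to O_o^r$ is an isomorphism.
\end{proof}

For classes $\mathcal X,\mathcal Y$ of objects of $C^+$, let $\mathcal X*\mathcal Y$ consist of the middle terms of exact triangles $F'\to F\to F''$ with $F'\in\mathcal X$ and $F''\in\mathcal Y$. This operation is associative. Let $\cS_0$ be the class of objects isomorphic to some $S^s$, and $\cS_1$ the class of objects isomorphic to some $P^r\oplus S^s$. If $\cS$ is one of these classes and $a\le b$, put
\[\cS^{[a,b]}=\cS[-b]*\cS[-b+1]*\dots*\cS[-a].\]
Any $F\in\cS^{[a,b]}$ comes with morphisms
\begin{equation}\label{ends}
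T^b[-b]\longrightarrow F\longrightarrow T^a[-a],\qquad T^a,T^b\in\cS,
\end{equation}
the first surjective on $H^b\Phi$ and the second injective on $H^a\Phi$.

\begin{lemma}\label{cancel}
Suppose that $\Phi$ is surjective on morphisms between objects of $\cS$. If $F$ lies in some $\cS^{[a',b']}$ and $\Phi(F)$ has cohomology only in degrees $[a,b]$, then $F\in\cS^{[a,b]}$.
\end{lemma}
\begin{proof}
Let $d:T\to T'$ be a morphism in $\cS$. If $\Phi(d)$ is injective, lift the inclusion of a complement of its image to $T''\to T'$. Then $T\oplus T''\cong T'$, so $\Cone(d)\in\cS$. Dually, if $\Phi(d)$ is surjective, then $\Cone(d)\in\cS[1]$.

We may assume $[a,b]\subset[a',b']$. If $b'>b$, the first two factors of $F$ form an object $\Cone(d)[-b']$ with $\operatorname{coker}\Phi(d)=H^{b'}\Phi(F)=0$. This object lies in $\cS[-b'+1]$, so we can lower $b'$. If $a'<a$, the last two factors give a morphism $d$ with $\ker\Phi(d)=H^{a'}\Phi(F)=0$, and we can raise $a'$.
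\end{proof}

The hypothesis of this lemma holds for $\cS_0$, because scalar matrices lift.

\begin{lemma}\label{torsion}
$(1)$ If $F$ is torsion and $\Phi(F)$ lies in degrees $[a,b]$, then $F\in\cS_0^{[a,b]}$.\\
$(2)$ $\Hom(S,S[i])=0$ for $i>0$.
\end{lemma}
\begin{proof}
Represent $F$ by a bounded complex of coherent torsion sheaves. Any such sheaf $Q$ embeds in $Q(m)^N$ for $m\gg0$ and suitable $N$. So $F$ has a right resolution by torsion sheaves without higher cohomology. As $X$ has finite cohomological dimension, truncation far to the right gives a bounded resolution of the same kind. Now $(1)$ follows from Lemmas \ref{points} and \ref{cancel}.

For $f:S\to S[i]$ with $i>0$, take the triangle $S[i-1]\to F\to S\to S[i]$. By $(1)$, $F\in\cS_0^{[1-i,0]}$. By \eqref{ends} some composition $S^r\to F\to S$ is surjective on $\Phi$, and is therefore a split epimorphism. Hence $f=0$.
\end{proof}

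\subsection{Computation of $\tC(X)$}
By a \emph{large} divisor we mean a member $H$ of $|O(m)|$ with $m\gg0$. For $F,F'\in D$ we have
\begin{equation}\label{limit}
\Hom_K(F_\eta,F'_\eta)=\varinjlim_H\Hom_X(F,F'(H))=\varinjlim_H\Hom_X(F(-H),F').
\end{equation}
Let $f:F\to F'$ be a morphism of $C^+$ with $f_\eta=0$. Write it as a right or a left fraction and apply \eqref{limit} to the numerator. We see that, for a suitable large $H$, the compositions of $f$ with $F'\to F'(H)$ and with $F(-H)\to F$ both vanish.

\begin{lemma}\label{generator}
$(1)$ $P^\dagger\cong P$ in $C^+$, and $\End(P)\to K$ is surjective.\\
$(2)$ A morphism to $P$ which vanishes at $\eta$ factors through an object of $\cS_0$. A morphism from $P$ which vanishes at $\eta$ factors through an object of $\cS_0[2-n]$.\\
$(3)$ For $i>2-n$, a morphism $P\to P[i]$ which vanishes at $\eta$ is zero.\\
$(4)$ $\Hom(T,T'[i])=0$ for $T,T'\in\cS_1$ and $i>0$.
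\end{lemma}
\begin{proof}
For large $H$ the complex $R\Gamma(P(H))$ lies in degree $0$, and dually $R\Gamma(P^\dagger(-H))$ lies in degree $n$. Since $P$ and $P^\dagger$ are acyclic, Lemma \ref{torsion} gives
\[P(H)/P\in\cS_0[1],\qquad \Cone(P^\dagger(-H)\to P^\dagger)\in\cS_0[2-n].\]
This proves $(2)$, with $P^\dagger$ in place of $P$ in the second assertion. Therefore $\Hom(S,P[i])=0$ for $i>0$, and $\Hom(P^\dagger,S[i])=0$ for $i>2-n$.

Any linear map $P^\dagger_\eta\to P_\eta$ extends to some $P^\dagger\to P(H)$. Its composition with $P(H)\to P(H)/P$ is zero in $C^+$ by what we just proved, so it lifts to $P^\dagger\to P$. This gives $(1)$ and completes $(2)$. A morphism as in $(3)$ factors through $\cS_0[i]$, so it is zero. All cases of $(4)$ are now covered.
\end{proof}

\begin{lemma}\label{weights}
If $F\in C^+$ and $\Phi(F)$ lies in degrees $[a,b]$, then $F\in\cS_1^{[a,b]}$. In particular, $P$ and $S$ are determined up to isomorphism by their images under $\Phi$.
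\end{lemma}
\begin{proof}
By Lemma \ref{generator}(4), the extensions in $\cS_1[i]*\cS_1[j]$ split for $i\ge j$. So the union of the classes $\cS_1^{[a',b']}$ is a triangulated subcategory. It contains $P$ and all torsion objects. By \eqref{limit}, every object receives a morphism with torsion cone from a sum of shifts of some $P(-H)$. So this subcategory is all of $C^+$. Lemma \ref{cancel} applies by Lemma \ref{generator}(1).
\end{proof}

\begin{theorem}\label{structure}
$(1)$ $H^i(A)=0$ for $i>0$, and $H^0(A)$ is a local ring with residue field $K$. If $n\ge3$, then $H^0(A)=K$ and $H^i(A)=0$ for $2-n<i<0$.\\
$(2)$ The object $P$ generates $\tC(X)$ by shifts and cones.\\
$(3)$ The shifts of $P$ are the only objects $F\in\tC(X)$ such that $\End(F)$ is local and $\Hom(F,F[i])=0$ for all $i>0$.
\end{theorem}
\begin{proof}
An endomorphism of $P$ which is non-zero at $\eta$ is invertible, so $(1)$ follows from Lemma \ref{generator}.

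Let $F\in\tC$ be non-zero, and let $a\le b$ be the extreme degrees of $F_\eta$. By \eqref{ends} there are morphisms $P[-b]\to F$ and $F\to P[-a]$, both non-zero at $\eta$. The cone of the first is acyclic, and its generic fibre has smaller total dimension than $F_\eta$. Induction gives $(2)$.

The composition $F\to P[-a]\to F[b-a]$ is non-zero at $\eta$. So in $(3)$ we have $a=b$. Then $F\cong P^r[-a]$, and locality forces $r=1$.
\end{proof}

\subsection{Action of $\Bir(X)$}
Let $\Out(A)$ be the group of isomorphism classes of invertible objects in the derived category of $A$-bimodules which are isomorphic to $A$ as right modules. These are then isomorphic to $A$ as left modules too, being dual to their inverses. By derived Morita theory \cite{Ke,To}, $\Out(A)$ is the group of dg autoequivalences of $\tC$ preserving the isomorphism class of $P$. For an ordinary ring it is the usual group of $k$-automorphisms modulo inner ones.

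\begin{theorem}\label{action}
There is a homomorphism $\Bir(X)\to\Out(A_X)$ whose composition with $\Out(A_X)\to\Aut_k(K)$ is the standard isomorphism. Two varieties $X,Y$ as above are birational if and only if $\tC(X)$ and $\tC(Y)$ are equivalent as $k$-linear triangulated categories.
\end{theorem}
\begin{proof}
Birational invariance is due to Usnich; we recall it in our notation. For a birational morphism $\pi:Y\to X$ of smooth projective varieties we have $R\pi_*O_Y=O_X$. So $R\pi_*$ has a fully faithful left adjoint and is a Verdier quotient functor. It commutes with $\Phi$, so it induces dg equivalences $C^+(Y)\to C^+(X)$ and $\tC(Y)\to\tC(X)$. After the twist by $\omega$, the latter is inverse to the functor $L\pi^*$ used in \cite{Us}.

Write $g\in\Bir(X)$ as $\pi_2\pi_1^{-1}$, with $\pi_1,\pi_2$ birational morphisms from a smooth projective variety, and put $g_*=R\pi_{2*}(R\pi_{1*})^{-1}$. Any two models are dominated by a third, so up to isomorphism $g_*$ is well defined and compatible with composition. It preserves $P$ and $S$ by Lemma \ref{weights}, and acts on $K$ by $(g^{-1})^*$.

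Conversely, an equivalence $\tC(X)\to\tC(Y)$ sends $P$ to a shift of $P$ by Theorem \ref{structure}(3). So it identifies the residue fields $k(X)$ and $k(Y)$.
\end{proof}

\section{Outer automorphisms in dimension two}

In this section $n=2$. Put
\[A^+=A_X^+=\End(P\oplus S),\qquad B=\End(S),\qquad M=\Hom(S,P).\]
The map $\Phi:A^+\to K\times k$ is surjective and detects units, so its kernel is the Jacobson radical. The proof of Theorem \ref{action} gives a section $\Bir(X)\to\Out(A^+)$ of the resulting map $\Out(A^+)\to\Aut_k(K)$.

\subsection{Negative cohomology and zero divisors}

\begin{lemma}\label{discrete}
$(1)$ $\Hom(T,T'[i])=0$ for $T,T'\in\cS_1$ and $i\neq0$. In particular, $A$ is quasi-isomorphic to the local ring $\End(P)$.\\
$(2)$ The ring $B$ is a domain.
\end{lemma}
\begin{proof}
Let $F$ be a torsion complex with top cohomology sheaf $\cH^b$. Torsion sheaves on a surface have no $H^2$. Thus $\Phi$ places the source of the connecting morphism $\cH^b[-b]\to(\tau_{<b}F)[1]$ in degrees $\ge b-1$, and its target in degrees $\le b-2$. By Lemma \ref{torsion} this morphism is zero in $C^+$. So in $C^+$ a torsion complex is a direct sum of shifted sheaves, and \emph{each summand has $\Phi$ in at most two adjacent degrees}.

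Let $f:S\to S[-i]$ with $i>0$, and let $F=\Cone(f)$. Then $\Phi(F)$ is one-dimensional in the non-adjacent degrees $-1$ and $i$, and zero elsewhere. So $F$ has a summand $S[-i]$, and the composition $S[-i]\to F\to S[-i]$ is invertible. Hence $f=0$. The other cases of $(1)$ follow from Lemma \ref{generator}(2).

Suppose $ab=0$ for non-units $a,b\in B$, so that $\Phi(a)=\Phi(b)=0$. Then $a$ factors through a morphism $\bar a:F_1=\Cone(b)\to S$. For $F=\Cone(\bar a)$, the cohomology of $\Phi(F)$ is one-dimensional in each of the degrees $-2,-1,0$. So the part in degree $0$ or the part in degree $-2$ comes from a separate summand of $F$. In the first case $S\to F$ is a split monomorphism, so $\bar a=0$ and $a=0$. In the second case $F\to F_1[1]\to S[2]$ is a split epimorphism, so $b=0$.
\end{proof}

\begin{lemma}\label{positive}
$(1)$ If $N$ is a torsion-free coherent sheaf with $H^{>0}(N)=0$, then $\Hom(T,N[i])=0$ for $T\in\cS_1$ and $i\ne0$.\\
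$(2)$ For $m\gg0$ we have $\Hom(O(-m),T[i])=0$ for $T\in\cS_1$ and $i\ne0$.\\
$(3)$ The right $B$-module $M$ is faithful.
\end{lemma}
\begin{proof}
We have $N\in\cS_1^{[-1,0]}$, which gives $(1)$ for $i>0$. For $i<0$ a morphism $T\to N[i]$ vanishes at $\eta$. So it factors through $(N(H)/N)[i-1]\in\cS_0[i]$ for some large $H$, and is zero by Lemma \ref{discrete}.

For $(2)$, take $N=\omega(m)$ and apply $\dagger$, which preserves $P$ and $S$. For $(3)$, take $N=P(H)$. By $(1)$, the map $\Hom(S,(P(H)/P)[-1])\to M$ is injective, and its source is a non-zero free $B$-module.
\end{proof}

\subsection{The module $M$ on a regular surface}

\begin{lemma}\label{regular}
If $H^1(O)=0$, then $M$ is a finitely presented left $A$-module and $\End_A(M)$ is a domain.
\end{lemma}
\begin{proof}
Put $p=h^2(O)=h^0(\omega)$, and let $I_o$ be the ideal sheaf of $o$. The cohomology of $\Phi(I_o)$ is $(K,0)$ in degree $0$ and $(0,k^p)$ in degree $1$. By \eqref{ends} there is a morphism $S^p[-1]\to I_o$ which is bijective on $H^1\Phi$, and by Lemma \ref{weights} its cone is $P$. So we have exact triangles
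\[S\to I_o\to O,\qquad I_o\to P\xrightarrow{\,(m_\alpha)\,}S^p.\]
Let $\iota\in M$ be the composition $S\to I_o\to P$. Apply $\Hom(-,P)$ to both triangles. As $P$ is acyclic and $\Hom(S,P[1])=0$, we get an exact sequence
\[M^p\longrightarrow A\longrightarrow M\longrightarrow0,\]
with maps $(w_\alpha)\mapsto\sum w_\alpha m_\alpha$ and $a\mapsto a\iota$. So $M$ is cyclic, and then finitely presented.

We need the following observation. Let $F\in D$ have $F_\eta\cong K$ in degree $0$, and suppose $H^j(X,F)=0$ for $j<0$ and for $j=1$. Let $F_0$ be the quotient of the sheaf $\cH^0(F)$ by its torsion, and define $F_-$ by the triangle $F_-\to\tau_{\le0}F\to F_0$. Then $F_-$ is torsion and $H^{\ge2}(X,F_-)=0$, so
\begin{equation}\label{htwo}
H^j(X,\tau_{\le0}F)=H^j(X,F_0)\quad\text{for }j\ge2.
\end{equation}
The cone of $F_-\to F$ has cohomology sheaves in degrees $\ge0$, starting with $F_0$. The long exact sequence therefore gives:

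\smallskip\noindent
$(*)$ If $H^0(X,F)\to H^0(X,F_0)$ is surjective, then $R\Gamma(F_-)$ is the kernel of this map, placed in degree $0$.

\smallskip
\emph{Case $p=0$.} Here $a\mapsto a\iota$ is an isomorphism $A\cong M$, so we must show that $A$ is a domain. By duality there is $\iota':P\to S$ such that $a\mapsto\iota'a$ is injective. If $ab=0$ in $A$, then $(\iota'a)(b\iota)=0$. So it suffices to show that $uv=0$, for $v:S\to P$ and $u:P\to S$, implies $u=0$ or $v=0$.

Factor $u$ through $\bar u:F_1=\Cone(v)\to S$, and form the triangle
\[S[-1]\to F\to F_1\xrightarrow{\bar u}S.\]
Then $F_\eta\cong K$, and $R\Gamma(F)$ is $k$ in degrees $0$ and $2$ and zero elsewhere. If $H^0(F_0)=0$, then by $(*)$ the composition $F_-\to F\to F_1\to S[1]$ is invertible, so $v=0$.

If $H^0(F_0)\ne0$, then $\Hom_X(F_0,\omega)=0$, because a non-zero map would be injective and $\omega$ has no sections. So $H^2(F_0)=0$. By \eqref{htwo} and $H^1(X,F)=0$, the complex $R\Gamma(\tau_{>0}F)$ is $H^2(X,F)$ placed in degree $2$. Thus $S[-1]\to F\to\tau_{>0}F$ is invertible. Hence $\bar u=0$ and $u=0$.

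\smallskip
\emph{Case $p>0$.} We first show that $\Hom(S,O)=0$. Given $f:S\to O$, form the triangle $O\xrightarrow{\sigma}F\to S[1]$ with $F=\Cone(f)$. The complex $F$ is as in the observation, $h^0(F)=2$, and $\sigma$ is bijective on $H^2$. The section $\sigma$ factors through $\tau_{\le0}F$, so by \eqref{htwo} the map $H^2(O)\to H^2(F_0)$ is injective. By Serre duality every map $O\to\omega$ extends to $F_0$.

If $\lambda\sigma$ is a section of $F_0$, with $\lambda\in K$, it follows that $\lambda H^0(\omega)\subset H^0(\omega)$. As $H^0(\omega)$ is non-zero and finite-dimensional, $\lambda\in k$. Thus $H^0(F_0)=k\sigma$. By $(*)$ the composition $F_-\to F\to S[1]$ is invertible, and $f=0$.

Now let $\theta\in\End_A(M)$ and $v=\theta(\iota)$. From $Mm_\alpha\iota=0$ we get $Mm_\alpha v=0$, so $m_\alpha v=0$ by Lemma \ref{positive}(3). Hence $v$ lifts to $I_o$. Since $\Hom(S,O)=0$, it lifts further to $S$, that is, $v=\iota b$ with $b\in B$. So $\theta$ is right multiplication by $b$. By faithfulness $\End_A(M)\cong B^{op}$, which is a domain.
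\end{proof}

\subsection{The sheaf $G$}
We treat two cases together:
\[V=P\oplus S\ \text{ with $X$ arbitrary},\qquad\text{or}\qquad V=P\ \text{ with }H^1(O)=0.\]
Put $R=\End(V)$ and $W=\Hom(S,V)$. In both cases the left $R$-modules $\Hom(T,V)$, $T\in\cS_1$, are finitely presented, and \emph{$\End_R(W)$ is a domain}. In the first case these modules are finitely generated projective and $\End_R(W)=B^{op}$. The second case is Lemma \ref{regular}.

The unbounded derived category of quasi-coherent sheaves is compactly generated, with $D$ as its compact objects. Neeman's localization theorem \cite[Lemma 1.7, Theorem 2.1]{Ne} provides in this category a morphism $V\to G$ with the following properties. Its cone lies in the localizing subcategory generated by $\tD^1$, the object $G$ is right orthogonal to that subcategory, and
\[\Ext^i_X(F,G)=\Hom(F,V[i])\quad\text{for all }F\in D.\]
Consequently $\End_X(G)=R$, and $G_\eta=K$, on which $R$ acts through $R\to K$.

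\begin{lemma}\label{sheaf}
$(1)$ $G$ is a sheaf, locally finitely presented over $O\otimes_kR$.\\
$(2)$ For every closed point $x$ we have $\Hom_X(O_x,G)=0$, and $\Ext^1_X(O_x,G)\cong W$ as $R$-modules.\\
$(3)$ Every non-zero element of a local ring of $X$ acts surjectively on the stalk of $G$.\\
$(4)$ Let $\Gamma$ be an integral curve and $G_\Gamma=\mathcal{H}om(O_\Gamma,G)$. This is a torsion-free sheaf on $\Gamma$, with fibre isomorphic to $W$ at every smooth closed point. A non-zero local section of $G_\Gamma$ vanishes in only finitely many fibres.
\end{lemma}
\begin{proof}
$(1)$ By Lemma \ref{positive}(2), $H^i(X,G(m))=0$ for $i\ne0$ and $m\gg0$. Passing to the limit, the same holds for the cohomology of $G$ on the complement of any hyperplane section. So $G$ is a sheaf. For $l>0$ we have $O(-l)\in\cS_1^{[0,1]}$. Hence $H^0(G(l))$ is the cokernel of a map $\Hom(T^1,V)\to\Hom(T^0,V)$, and is finitely presented over $R$.

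Choose a left resolution of the diagonal $O_\Delta$ on $X\times X$ by sheaves $O(-a_j)^{r_j}\boxtimes O(-a_j)$, $j\ge0$. These sheaves and $O_\Delta$ are flat over the second factor, so the resolution stays exact after tensoring with $pr_2^*G(m)$. For $m\gg0$ the terms with $j\le3$ have no higher direct images under $pr_1$. Since $R^ipr_{1*}=0$ for $i>2$, dimension shifting shows that $G(m)$ is the cokernel of a map
\[O(-a_1)^{r_1}\otimes H^0(G(m-a_1))\longrightarrow O(-a_0)^{r_0}\otimes H^0(G(m-a_0)).\]

$(2)$ This follows from $O_x\cong S[1]$ and Lemma \ref{discrete}.

$(3)$ For an integral curve $\Gamma$ and $m>0$ we have $O_\Gamma(-m)\in\cS_0$, so $\Ext^1_X(O_\Gamma(-m),G)=0$. In the limit, $\mathcal{E}xt^1(O_\Gamma,G)=0$. So a local equation of $\Gamma$ acts surjectively, and the local rings are factorial.

$(4)$ Torsion-freeness follows from $(2)$. As $R\mathcal{H}om(O_\Gamma,G)=G_\Gamma$, the fibre at a smooth point $x$ is isomorphic to $\Ext^1_\Gamma(O_x,G_\Gamma)=\Ext^1_X(O_x,G)$. A non-zero local section extends to a map $N\to G_\Gamma$ from a line bundle on $\Gamma$. If this map vanishes at smooth points $x_1,\dots,x_l$, it extends to $N(x_1+\dots+x_l)$. For large $l$ this sheaf lies in $\cS_0[1]$, and so has no non-zero maps to $G$.
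\end{proof}

\subsection{Computation of the outer automorphisms}

\begin{theorem}\label{surfaces}
For every smooth projective surface $X$, the map $\Bir(X)\to\Out(A_X^+)$ is an isomorphism. If $H^1(O_X)=0$, then $\Bir(X)\to\Out(A_X)$ is an isomorphism as well. In each case the centre of the ring is $k$.
\end{theorem}
\begin{proof}
Let $\varphi$ be an automorphism of $R$ inducing the identity of $K$. We have to show that $\varphi$ is inner. Let $G'$ be the sheaf $G$ with $r\in R$ acting as $\varphi(r)$, and put
\[\cL=\mathcal{H}om_{O\otimes R}(G',G),\quad \cL'=\mathcal{H}om_{O\otimes R}(G,G'),\quad\mathcal E=\mathcal{E}nd_{O\otimes R}(G).\]
By finite presentation these sheaves are quasi-coherent, and their stalks are the spaces of homomorphisms between stalks. Since $G'_\eta=G_\eta=K$ as $K\otimes R$-modules, each has generic stalk $K$. They are torsion-free by Lemma \ref{sheaf}(3). So they are subsheaves of $K$, and composition is multiplication in $K$.

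We use the following consequence of Lemma \ref{sheaf}(3). If $t\ne0$ is a local function and a homomorphism of stalks kills the kernel of $t$, then it is divisible by $t$.

\smallskip
\emph{Step 1: $\mathcal E=O$, and $\cL,\cL'$ are line bundles.} A local equation of an integral curve $\Gamma$ is not injective on $G$ at the generic point of $\Gamma$, by Lemma \ref{sheaf}(4). So the stalk of $\mathcal E$ there is a proper subring of $K$ containing the valuation ring $O_{X,\Gamma}$, and hence equals it. Thus $\mathcal E=O$, and the centre of $R$ is $H^0(\mathcal E)=k$. From $\cL\cL'\subset O$ we see that $\cL$ and $\cL'$ are coherent.

If $\cL$ is not reflexive, there are a closed point $x$, local coordinates $s,t$ at $x$, and $f\in K\setminus\cL_x$ such that $u=tf$ and $v=sf$ lie in $\cL_x$. Suppose $\gamma\in G'_x$ and $t\gamma=0$. Then $tu(\gamma)=0$ and $su(\gamma)=tv(\gamma)=0$, so $u(\gamma)=0$ by Lemma \ref{sheaf}(2). Hence $u$ is divisible by $t$ and $f\in\cL_x$, a contradiction. So $\cL$ is a line bundle, and the same argument applies to $\cL'$.

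\smallskip
\emph{Step 2: $\cL\cL'=O$.} Write $\cL\cL'=O(-\Theta)$ with $\Theta$ effective. Outside $\Theta$ the modules $G$ and $G'$ are locally isomorphic. Taking $\Ext^1_X(O_x,-)$ at a point $x\notin\Theta$, we find that $W$ is isomorphic to its twist $W'$ by $\varphi$.

Suppose $\Gamma$ is a component of $\Theta$. Near its generic point choose an equation $t$ of $\Gamma$ and generators $f,f'$ of $\cL,\cL'$. Neither generator is divisible by $t$, so both maps
\[G_\Gamma\xrightarrow{f'}G'_\Gamma\xrightarrow{f}G_\Gamma\]
are non-zero at the generic point of $\Gamma$. Their composition is zero, because $t$ divides $ff'$. By Lemma \ref{sheaf}(4), at a general closed point of $\Gamma$ they give non-zero $R$-linear maps $W\to W'\to W$ with zero composition. This is impossible, since $W'\cong W$ and $\End_R(W)$ is a domain. So $\Theta=0$, and $\cL\otimes G'\to G$ is an isomorphism.

\smallskip
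\emph{Step 3: $\cL$ is trivial.} Forgetting the action of $R$, we get $G\cong G\otimes\cL^{\pm1}$. Therefore
\[\Hom(\cL^{\pm1},V)\cong H^0(X,G)=H^0(X,V)=0.\]
On the other hand, a line bundle without sections lies in $\cS_1^{[0,1]}$, so by \eqref{ends} it has a non-zero morphism to $P$ in $C^+$. Thus both $\cL$ and $\cL^{-1}$ have sections, and $\cL\cong O$.

A generating section of $\cL$ is an isomorphism $G'\to G$. In other words, it is a unit $u\in\End_X(G)=R$ with $u\varphi(r)=ru$ for all $r\in R$.
\end{proof}

\textbf{Corollary.} The embedding of $Cr_2$ in the outer automorphisms of Usnich's ring is an isomorphism. Indeed, by \cite[\S4]{Us} that ring is $\End(P)$ for $X=\PP^2_{\mathbf C}$.

\section{Outer automorphisms in higher dimensions}

In this section $n\ge3$ and $H^{>0}(O)=0$. Tensor products are derived. Replacing $A$ by $\tau_{\le0}A$, we have a map of dg-algebras $A\to H^0(A)=K$. Put $A^e=A\otimes_kA^{op}$ and $K^e=K\otimes_kK$. The ring $K^e$ is regular, and the kernel $\mathfrak n$ of the multiplication $K^e\to K$ is a maximal ideal of height $n$. So $\RHom_{K^e}(K,K^e)\cong K[-n]$.

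\begin{lemma}\label{tor}
Let $J=K\otimes_AK$.\\
$(1)$ There is an exact triangle $K^e[n-1]\to J\to K\xrightarrow{\delta}K^e[n]$ of $K^e$-modules, with $\delta\neq0$.\\
$(2)$ The $K^e$-module $Y=H^{2-n}(A)$ is free of rank one. In particular, $H^*(A)$ is non-commutative.\\
$(3)$ $\Hom_{A^e}(A,N[i])=0$ for every $K^e$-module $N$ and every $i\ge n$.
\end{lemma}
\begin{proof}
Let $\rho$ be the left dg-module $F\mapsto F_\eta$ over $\tD$. Let $\rho^\vee$ be the right module $\RHom_X(-,K)$, where $K$ is the constant sheaf. Both descend to $\tC$ and take the value $K$ on its generator $P$. Restriction of modules along a dg quotient is fully faithful on derived categories \cite{Dr,Ke}, so it preserves tensor products. Thus $J=\rho^\vee\otimes_{\tD}\rho$.

Duality for $pr_2:X\times X\to X$ turns the identity of $Rpr_{2*}O_\Delta=O$ into a morphism $\delta:O_\Delta\to\omega[n]\boxtimes O$. Let $\Pi$ be the integral functor with kernel $\Cone(\delta)[-1]$. For every quasi-coherent complex $F$ there is a triangle
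\[\Pi F\to F\to\omega[n]\otimes R\Gamma(F).\]
Our hypothesis says that $R\Gamma(\omega[n])=k$, so the second arrow is an isomorphism on $R\Gamma$ and $\Pi F$ is acyclic. Consider the natural maps
\[\RHom_X(-,F)\otimes_{\tD}\rho\longleftarrow\RHom_X(-,\Pi F)\otimes_{\tD}\rho\longrightarrow(\Pi F)_\eta.\]
The left one is an isomorphism because $\RHom_X(\tD,\omega)=0$. The right one is an isomorphism for $F\in D$ by Yoneda's lemma, and then for all $F$, since both sides commute with direct sums. Taking $F=K$, we identify $J$ with the restriction of $\Cone(\delta)[-1]$ to $\operatorname{Spec}K^e$.

The only non-zero sheaf $\mathcal{E}xt^i(O_\Delta,\omega\boxtimes O)$ is $O_\Delta$, for $i=n$. So $\delta$ is a non-zero section of $O_\Delta$, and it stays non-zero on $\operatorname{Spec}K^e$. This proves $(1)$.

Tensoring the triangle $\tau_{<0}A\to A\to K$ with $K$ and using Theorem \ref{structure}(1), we get $H^{1-n}(J)\cong H^{2-n}(A)$. This proves $(2)$. By $(1)$, the dual of the perfect complex $J$ is $\mathfrak n[1-n]$. Hence
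\[\RHom_{A^e}(A,N)=\RHom_{K^e}(J,N)=\mathfrak n\otimes_{K^e}N[1-n],\]
which lies in degrees $\le n-1$.
\end{proof}

\begin{theorem}\label{higher}
If $n\ge3$ and $H^{>0}(O_X)=0$, then $\Bir(X)\to\Out(A_X)$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $U\in\Out(A)$ act trivially on $K$. As bimodules, $H^0(U)\cong K$ and $H^{2-n}(U)\cong H^0(U)\otimes_KY\cong Y$. So $\tau_{\ge2-n}A$ and $\tau_{\ge2-n}U$ are the homotopy fibres of two morphisms
\[\kappa_A,\ \kappa_U\in\Hom_{A^e}(K,Y[n-1])=\Hom_{K^e}(J_2,Y[n-1]),\]
where $J_2=K\otimes_AK\otimes_AK=J\otimes_KJ$. We first show that these fibres are isomorphic.

We have $H^0(J_2)=K$, and the next non-zero cohomology is $H^{1-n}(J_2)=Y_1\oplus Y_2$. Here $Y_1$ and $Y_2$ are the copies of $H^{1-n}(J)\cong K^e$ coming from $K\otimes_AK\otimes_AA$ and from $A\otimes_AK\otimes_AK$. As $\Ext^{n-1}_{K^e}(K,Y)=0$ and $\Ext^n_{K^e}(K,Y)\cong K$, there is an exact sequence
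\[0\to\Hom_{K^e}(J_2,Y[n-1])\xrightarrow{\ r\ }\Hom_{K^e}(Y_1\oplus Y_2,Y)\to K.\]
The map $r$ is not surjective. Indeed, $J=K\otimes_AA\otimes_AK$ is a retract of $J_2$. If $r$ were surjective, an isomorphism $H^{1-n}(J)\to Y$ would extend to $J\to Y[n-1]$, splitting the triangle of Lemma \ref{tor}(1).

The restriction of $r(\kappa_A)$ to $Y_1$ is the connecting isomorphism from the proof of Lemma \ref{tor}(2). The restriction of $r(\kappa_U)$ to $Y_1$ is the same connecting map for $U$. It depends only on the left module structure, so it is bijective too. The same holds for $Y_2$, using right modules. So we can identify the target of $r$ with $K^e\oplus K^e$ in such a way that
\[r(\kappa_A)=(1,1),\qquad r(\kappa_U)=(\lambda,\mu),\]
where $\lambda$ and $\mu$ are units. The image of $r$ is a proper submodule containing $(1,1)$ and $\mathfrak n\oplus\mathfrak n$. Hence $\lambda\equiv\mu\pmod{\mathfrak n}$.

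By Rosenlicht's theorem \cite{Ro}, an invertible function on a product of two irreducible varieties is a product of invertible functions on the factors. So every unit of $K^e$ has the form $u\otimes v$, and therefore $\mu/\lambda=u\otimes u^{-1}$ for some $u\in K^*$. Multiplication by $u$ is an automorphism of the $A$-bimodule $K$. It acts on $J_2$ through the middle factor, so $r(\kappa_A\circ u)=(1\otimes u,\,u\otimes1)$. Since $r$ is injective,
\[\kappa_U=\lambda\,(1\otimes u)^{-1}\cdot(\kappa_A\circ u).\]
Thus $\kappa_A$ and $\kappa_U$ differ by automorphisms of their source and target, and $\tau_{\ge2-n}A\cong\tau_{\ge2-n}U$ as bimodules.

We now have a bimodule map $A\to\tau_{\ge2-n}U$ which is bijective on $H^0$. For $j\ge n-1$, the obstruction to lifting it from $\tau_{\ge1-j}U$ to $\tau_{\ge-j}U$ lies in $\Hom_{A^e}(A,H^{-j}(U)[j+1])$. This group is zero by Lemma \ref{tor}(3). As $U$ is the homotopy limit of its truncations, we obtain a bimodule map $A\to U$ which is bijective on $H^0$. Since $U\cong A$ as a right module, this map is a quasi-isomorphism.
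\end{proof}

\textbf{Corollary.} Let $X$ be a surface with $H^1(O_X)=0$, or a variety of dimension $n\ge3$ with $H^{>0}(O_X)=0$. Then the group of dg autoequivalences of $\tC(X)$ is $\mathbf Z\times\Bir(X)$, with $\mathbf Z$ acting by shifts. This follows from Theorems \ref{structure}(3), \ref{surfaces} and \ref{higher}.

\section{An irregular surface}

\begin{theorem}\label{counter}
Let $X=E\times\PP^1$, where $E$ is an elliptic curve. Then $A_X$ has a non-inner automorphism which is trivial on $K$. So $\Bir(X)\to\Out(A_X)$ is not surjective.
\end{theorem}
\begin{proof}
We first describe $\tC(X)$ by linear algebra. Let $\mathcal K$ be the abelian category of pairs of maps $\alpha,\beta:F_1\rightrightarrows F_0$ of coherent sheaves on $E$. By the relative form of Beilinson's theorem \cite{Or}, the functor
\[(F_1\rightrightarrows F_0)\longmapsto\Cone\bigl(x_0\beta-x_1\alpha:F_1\boxtimes O(-1)\to F_0\boxtimes O\bigr)\]
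is an equivalence $D^b(\mathcal K)\to D$. Under it $R\Gamma$ becomes $R\Gamma(E,F_0)$. The generic fibre becomes the functor $\rho=\Cone(\beta-y\alpha)$, taken over $K=k(E)(y)$ with $y=x_1/x_0$.

By Atiyah's classification \cite{At}, the category $\mathcal V$ of acyclic sheaves on $E$ is a direct sum $\bigoplus_L\mathcal V_L$. Here $L$ runs over the non-trivial line bundles of degree $0$, and $\mathcal V_L$ consists of the iterated extensions of $L$. As $\mathcal V$ is an extension-closed abelian subcategory of a hereditary category, its Ext groups agree with those on $E$.

Let $\mathcal A\subset\mathcal K$ be defined by $F_0\in\mathcal V$. On both $\mathcal A$ and $\mathcal K$, the exact functors $F_1$ and $F_0$ have the exact right adjoints $F\mapsto(F\rightrightarrows0)$ and $F\mapsto(F^2\rightrightarrows F)$. So Ext groups into objects of $\mathcal A$ of these two forms are the same in $\mathcal A$ and in $\mathcal K$. Such objects generate $D^b(\mathcal A)$, so $D^b(\mathcal A)\to D$ is fully faithful. Its image is $\tD$, because a complex on $E$ is the sum of its shifted cohomology sheaves.

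The objects $(F\rightrightarrows0)$ with $F$ torsion form a Serre subcategory of $\mathcal A$, which is killed by $\rho$. The quotient $\mathcal B$ consists of a finite-dimensional $k(E)$-space $F_1$, a sheaf $F_0\in\mathcal V$, and two linear maps $F_1\to F_0\otimes k(E)$. The bounded derived category of a Serre quotient is the Verdier quotient by complexes with cohomology in the Serre subcategory \cite[Theorem 3.2]{Mi}. Hence
\[\tC(X)=D^b(\mathcal B)/\ker\rho,\]
and by Lemma \ref{weights} we may take $P=(k(E)\rightrightarrows0)[-1]$.

Choose distinct non-trivial line bundles $L_1,L_2$ of degree $0$, with non-zero rational sections $s_1,s_2$. Let $\sigma$ be the autoequivalence of $\mathcal V$ which exchanges $\mathcal V_{L_1}$ and $\mathcal V_{L_2}$ by tensoring with $(L_2\otimes L_1^{-1})^{\pm1}$, and is the identity on the other summands. Multiplication by $(s_2/s_1)^{\pm1}$ on these two summands identifies the generic fibres of $F$ and $\sigma F$. So $\sigma$ extends to an autoequivalence of $\mathcal B$ which fixes $P$ and commutes with $\rho$. It induces an automorphism $\varphi$ of $A$ which is trivial on $K$.

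The objects $(k(E)\rightrightarrows L_i)$ with $(\alpha,\beta)=(s_i,0)$ and $(0,s_i)$ are extensions of $P[1]$ by $(0\rightrightarrows L_i)$. Their classes are morphisms $a_i,b_i:P\to(0\rightrightarrows L_i)$, which are invertible in $\tC$. Put $y_i=-b_i^{-1}a_i\in A$. By construction $\varphi(y_1)=y_2$.

Finally, let $e$ be the projection of $F_0$ onto its component in $\mathcal V_{L_1}$. Over $K[\epsilon]/(\epsilon^2)$ consider the functor
\[\rho_\epsilon=\Cone\bigl(\beta-(y+\epsilon e)\alpha\bigr).\]
It is an extension of $\rho$ by $\rho$, so it descends to $\tC$. Its value on $P$ gives a ring homomorphism $h:A\to K[\epsilon]/(\epsilon^2)$ with $h(y_1)=y+\epsilon$ and $h(y_2)=y$. The target of $h$ is commutative, so $y_1$ and $y_2$ are not conjugate, and $\varphi$ is not inner.
\end{proof}

\end{document}
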